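\documentclass{amsart}
\usepackage{amssymb}

\newcommand\RR{\mathbb{R}}
\newcommand\Cx{\mathbb{C}}
\newcommand\im{\operatorname{Im}}
\newcommand\re{\operatorname{Re}}
\newcommand\Op{\operatorname{Op}}
\newcommand\Id{\mathrm{Id}}
\newcommand\pa{\partial}
\newcommand\ep{\epsilon}
\newcommand\bl{{\mathrm b}}
\newcommand\CI{\mathcal{C}^\infty}
\newcommand\dCI{\dot{\mathcal{C}}^\infty}
\newcommand\Hb{H_{\bl}}
\newcommand\Psib{\Psi_{\bl}}
\newcommand\Diffb{\mathrm{Diff}_{\bl}}
\newcommand\Tb{{}^{\bl}T}
\newcommand\Sb{{}^{\bl}S}
\newcommand\sH{\mathsf{H}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\tauh{\hat\tau}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

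\title[A short proof of the low energy resolvent estimate]{A short proof of the
resolvent estimate near zero energy on asymptotically conic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vasy's uniform low energy resolvent estimate in
variable order b-Sobolev spaces, for the full range of weights and orders. A
compactness argument removes the need for a resolvent estimate on the exact
cone; the leading asymptotics of Bessel functions suffice.
\end{abstract}

\maketitle

\section{Introduction and results}

In this paper we give a new proof of the main theorem of Vasy \cite{Vasy:Zero},
which bounds the resolvent of an asymptotically conic space uniformly as the
energy tends to zero, with no loss in the weights. The proof consists of one
commutator computation and one passage to a weak limit.

We first recall the context. On $\RR^n$, $n\geq 3$, the limiting resolvents
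$(\Delta+V-(\lambda\pm i0))^{-1}$ of a sufficiently decaying potential stay
bounded between weighted $L^2$ spaces as $\lambda\to0$, unless there is a bound
or half-bound state at zero; this is due to Jensen and Kato
\cite{Jensen-Kato}. Long range metrics were treated by Bony and H\"afner
\cite{Bony-Haefner}. Asymptotically conic spaces were treated by Guillarmou,
Hassell and Sikora \cite{Guillarmou-Hassell,GHS} using parametrices, by
Rodnianski and Tao \cite{Rodnianski-Tao} using integration by parts and ODE
methods, and by Bouclet and Royer \cite{Bouclet-Royer} using Mourre theory.
Vasy's theorem exhibits the resolvent as the inverse of a map between Hilbert
spaces, and it allows the whole interval of weights on which the zero energy
operator is invertible.

To state it, let $X$ be a compact manifold of dimension $n\geq3$ with boundary
$Y$, boundary defining function $x$, and collar $[0,x_0)_x\times Y$. We write
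$\dCI(X)$ for the smooth functions vanishing to infinite order at $Y$. The
vector fields tangent to $Y$ generate the b-differential operators $\Diffb$. A
function is in $S^k$ if it and all its b-derivatives are $O(x^{-k})$, and
$S^k\Diffb^j$ denotes the b-operators of order $j$ with such coefficients. Let
$h$ be a metric on $Y$, and let $g$ be a metric on $X^\circ$ which in the collar
differs from
$$
g_0=x^{-4}\,dx^2+x^{-2}h=dr^2+r^2h,\qquad r=x^{-1},
$$
by a quadratic form in $\frac{dx}{x^2},\frac{dy_j}{x}$ with coefficients in
$S^{-\delta}$. Here $\delta>0$, and we may assume $\delta\leq1$. The operators
of interest are
\begin{equation}\label{eq:family}
P(\sigma)=P+\sigma Q-\sigma^2,\qquad P-\Delta_g\in S^{-2-\delta}\Diffb^2,\quad
Q\in S^{-2}\Diffb^1,
\end{equation}
where $P=P(0)$ is elliptic and is symmetric on $L^2=L^2(X,dg)$. We allow $Q$ to
depend continuously on $\sigma$.

Let $\Hb^{\tilde r,l}$, with norm $\|\cdot\|_{\tilde r,l}$, be the b-Sobolev
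space of differential order $\tilde r\in\CI(\Sb^*X)$ and weight $l\in\RR$,
normalized by $\Hb^{0,l}=x^lL^2$; see Section~\ref{sec:background}. In the
collar we write covectors as $\tau\frac{dx}{x}+\mu\cdot dy$, and we put
$$
\rho=(\tau^2+|\mu|_h^2)^{1/2},\qquad \tauh=\tau/\rho,\qquad \alpha=l+1,\qquad
\nu_0=\frac{n-2}{2}.
$$
The principal symbol of $\Delta_{g_0}$ is $p_0=x^2\rho^2$. Its rescaled
Hamilton vector field
$$
\sH=(2x^2\rho)^{-1}H_{p_0}=\tauh\,x\pa_x-\rho\,\pa_\tau+(2\rho)^{-1}H_{|\mu|^2_h}
$$
is homogeneous of degree zero, is tangent to $x=0$, and satisfies
\begin{equation}\label{eq:flow}
\sH(x\rho)=0,\qquad \sH\log\rho=-\tauh,\qquad \sH\tauh=-(1-\tauh^2).
\end{equation}
Thus $\{\tauh=1\}$ is a source and $\{\tauh=-1\}$ is a sink. We call
$(\tilde r,l)$ {\em $\pm$-admissible} if $m=\tilde r-(\frac12-\alpha)$
satisfies, at $x=0$,
\begin{equation}\label{eq:admissible}
\pm\sH m\leq0\ \text{ everywhere},\qquad \pm m\tauh>0\ \text{ where }\tauh^2=1.
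\end{equation}
By \eqref{eq:flow}, the orders $\tilde r=\frac12-(l+1)\pm\beta\tauh$, with any
$\beta>0$, are examples.

\begin{thm}[{Vasy \cite[Theorems~1.1 and 4.5]{Vasy:Zero}}]\label{thm:main}
For $|l+1|<\frac{n-2}{2}$ the nullspace of $P(0)$ in $\Hb^{\infty,l}$ does not
depend on $l$. Assume that it is trivial, and let $(\tilde r,l)$ be
$\pm$-admissible with $l$ in this range. Then there are $\sigma_0,C>0$ such
that, for $|\sigma|\leq\sigma_0$ and $\pm\im(\sigma^2)\geq0$, the map
$$
P(\sigma):\{u\in\Hb^{\tilde r,l}:\ P(\sigma)u\in\Hb^{\tilde r-1,l+2}\}\to
\Hb^{\tilde r-1,l+2}
$$
is invertible, and
$$
\|P(\sigma)^{-1}f\|_{\tilde r,l}\leq C\|f\|_{\tilde r-1,l+2}.
$$
For $0\leq\sigma\leq\sigma_0$ the inverse is the $\pm i0$ limit of the $L^2$
resolvent, in the strong operator topology between these two Sobolev spaces.
\end{thm}

\begin{rem}
The standing hypothesis of \cite{Vasy:Zero} is that $Q$ is symmetric and lies
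in $S^{-2-\delta}\Diffb^1$, which is a special case of \eqref{eq:family}. As in
that paper, the constants come from an argument by contradiction and are not
effective. We do not discuss the extensions in
\cite[Sections~5--7]{Vasy:Zero} to second microlocal spaces, Kerr spacetimes
and non-trivial nullspaces.
\end{rem}

Like the original proof, ours starts from a symbolic estimate, with error term
$\|u\|_{-N,l}$. This error has no gain in decay, and the main task is to remove
it. In \cite{Vasy:Zero} this is done by proving a resolvent estimate on the
exact cone. That takes a second positive commutator, built by functional
calculus from $xD_x$ and $\Delta_h$ with three large parameters. The cone
estimate controls the difference $P-\Delta_{g_0}$ only at the cost of a
derivative, so it first gives the result for high orders $\tilde r$. The other
orders are then reached by duality, finite rank corrections and a regularized
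form of the symbolic estimate.

Later treatments, by Vasy \cite{Vasy:Lagrangian} and Hintz
\cite[Section~4]{Hintz:Waves}, use pseudodifferential algebras on a resolution
of $x=\sigma=0$, a construction which appears in \cite{Guillarmou-Hassell}.
They combine symbolic estimates in such an algebra with the invertibility of
two models: $P(0)$, and the operator on the exact cone obtained by rescaling
$x$ by $|\sigma|$. They cover operators not considered here, work on other
function spaces, and again need a limiting absorption estimate on the cone.

We take the two models and the rescaling from these works, but we show that
{\em only the injectivity of the models is needed}. The reason is that the
error $\|u\|_{-N,l}$ is insensitive to a loss of derivatives. Where
$x\gg|\sigma|$ one can solve the equation for $u$ by inverting $\Delta_{g_0}$,
and where $x\ll|\sigma|$ by dividing by $\sigma^2$. Hence a sequence violating
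the estimate has a non-zero weak limit, either on $X$ or on the cone at the
scale $x\sim|\sigma|$. The first is excluded by hypothesis, the second by the
asymptotics of Bessel functions. All admissible orders are treated at once, and
there is no second commutator, no regularized commutant and no resolved
algebra.

Arguing by contradiction and rescaling is a familiar device in elliptic gluing
problems, see for instance \cite{Mazzeo-Pacard}, and the use of Bessel
functions on cones is classical, see for instance \cite[Section~5]{GHS}. The
commutant of Section~\ref{sec:symbolic} and the argument for
Lemma~\ref{lemma:density} are those of \cite{Vasy:Zero}. We shorten the
symbolic estimate by means of the elliptic bound \eqref{eq:trade}, which
confines the computation to $x=0$. No result of \cite{Vasy:Zero} is assumed,
nor is any limiting absorption principle, propagation theorem or Fredholm
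theorem for $P(0)$. We quote only the symbol calculus, the Bessel asymptotics
and, in order to identify the inverse, elliptic regularity off the spectrum.

Section~\ref{sec:background} collects the background,
Section~\ref{sec:symbolic} contains the symbolic estimate, and
Section~\ref{sec:normal} removes its error term and proves
Theorem~\ref{thm:main}.

\section{Background}\label{sec:background}

In the variable $t=-\log x$ the collar is a half-cylinder, and
b-pseudodifferential operators are the usual uniform ones on it. For
$s\in\CI(\Sb^*X)$, let $S^{s,l}$ consist of the symbols which satisfy, in local
coordinates and for every $\ep>0$,
$$
|\pa_{t,y}^{\gamma}\pa_{\tau,\mu}^{\gamma'}a|\leq C_{\gamma\gamma'\ep}\,
x^{-l}\langle\rho\rangle^{s-|\gamma'|+\ep(|\gamma|+|\gamma'|)}.
$$
Here $\rho>0$ and $\tauh$ are extended smoothly and homogeneously from a
neighborhood of $Y$ to $\Tb^*X\setminus o$, and symbols such as $x^{-l}\rho^s$
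are tacitly cut off to $\rho\geq1$. The corresponding operators form
$\Psib^{s,l}$. With $\Lambda\in\Psib^{s,0}$ elliptic and $N$ large, the space
$\Hb^{s,l}$ is defined by the finiteness of
$\|x^{-l}\Lambda u\|_{L^2}+\|u\|_{-N,l}$; for constant orders these are the
ordinary exponentially weighted Sobolev spaces of the cylindrical end. We use
the following standard facts, for which see \cite{Melrose:APS} and
\cite[Sections~5.3 and 5.6]{Vasy:Minicourse}.

\begin{enumerate}
\item Elements of $\Psib^{k,k'}$ map $\Hb^{s+k,l+k'}$ to $\Hb^{s,l}$. The
symbols of products and adjoints are the products and conjugates of the
symbols, and $i[\Op(a),\Op(b)]$ has symbol $H_ab$. In each case the remainder
has the same weight and is $1-\ep$ orders lower than the main term, for every
$\ep>0$.
\item If $A\in\Psib^{k,k'}$ is elliptic, then
$\|u\|_{s+k,l+k'}\leq C(\|Au\|_{s,l}+\|u\|_{-N,l+k'})$ whenever the right hand
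side is finite.
\item $\dCI(X)$ is dense in $\Hb^{s,l}$, the dual of $\Hb^{s,l}$ is
$\Hb^{-s,-l}$, and the inclusion $\Hb^{s,l}\subset\Hb^{s',l'}$ is compact if
$s>s'$ and $l>l'$.
\item For $k,k'\in\RR$, $0<\theta<1$ and $\eta>0$,
\begin{equation}\label{eq:interpolation}
\|u\|_{s+\theta k,l+\theta k'}\leq\eta\|u\|_{s,l}+C_\eta\|u\|_{s+k,l+k'}.
\end{equation}
\end{enumerate}
For constant $s$, \eqref{eq:interpolation} follows from the logarithmic
convexity of Sobolev norms and Young's inequality on the slabs $|t-j|\leq1$,
where the weights are essentially constant. For variable $s$ one applies the
constant order case to $\Lambda u$ and to $u$.

\begin{lemma}\label{lemma:density}
For $z\in\Cx$, $\dCI(X)$ is dense in
$\{u\in\Hb^{\tilde r,l}:\ (P-z)u\in\Hb^{\tilde r-1,l+2}\}$ in the graph norm.
\end{lemma}

\begin{proof}
Let $\Lambda_\ep=\Op(\varphi(\ep/x)\varphi(\ep\rho))$, where
$\varphi\in\CI_c(\RR)$ equals $1$ near $0$. These operators map into $\dCI(X)$,
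and their symbols satisfy the estimates of order $(0,0)$ uniformly and without
loss. So $\Lambda_\ep$ is bounded in $\Psib^{0,0}$, and $[P,\Lambda_\ep]$ is
bounded in $\Psib^{1,-2}$. As $\ep\to0$ they tend to $\Id$ and $0$ on
$\dCI(X)$, hence strongly on the Sobolev spaces. Thus $\Lambda_\ep u\to u$ in
$\Hb^{\tilde r,l}$, and
$(P-z)\Lambda_\ep u=\Lambda_\ep(P-z)u+[P,\Lambda_\ep]u\to(P-z)u$ in
$\Hb^{\tilde r-1,l+2}$.
\end{proof}

We next transfer the problem to the full cylinder $\cZ=\RR_t\times Y$, which
represents the exact cone. Let $H^s(\cZ)$, $s\in\RR$, be the Sobolev spaces of
the metric $dt^2+h$; their norms are invariant under translation in $t$. Take a
cutoff $\psi(x)$ supported in the collar and equal to $1$ near $Y$, and set
\begin{gather*}
T_lu=x^{-n/2-l}\psi u,\\
L_\alpha=x^{-n/2-l-2}\Delta_{g_0}x^{n/2+l}=-(\pa_t-\alpha)^2+\Delta_h+\nu_0^2.
\end{gather*}
For constant $s$ the map $T_l:\Hb^{s,l}\to H^s(\cZ)$ is bounded, and
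\begin{align}
\|u\|_{s,l}&\leq C\big(\|T_lu\|_{H^s}+\|u\|_{s,l-\delta}\big),
\label{eq:transfer-u}\\
\|(L_\alpha-ze^{2t})T_lu\|_{H^{s-2}}&\leq
C\big(\|(P-z)u\|_{s-2,l+2}+\|u\|_{s,l-\delta}\big),\label{eq:transfer-Pu}
\end{align}
whenever the right hand sides are finite, with $C$ independent of $z\in\Cx$.
The first inequality holds because $1-\psi$ vanishes near $Y$. The second holds
because
$$
(L_\alpha-ze^{2t})T_lu=x^{-n/2-l-2}\big(\psi(P-z)u+(\Delta_{g_0}\psi-\psi P)u\big)
$$
and $\Delta_{g_0}\psi-\psi P\in S^{-2-\delta}\Diffb^2$. Below, $\nu^2$, with
$\nu\geq\nu_0$, denotes an eigenvalue of $\Delta_h+\nu_0^2$.

\begin{lemma}\label{lemma:zero}
For $|\alpha|<\nu_0$ and $s\in\RR$, $L_\alpha:H^s(\cZ)\to H^{s-2}(\cZ)$ is an
isomorphism. The nullspace of $P$ in $\Hb^{\infty,l}$ is independent of $l$ for
$|l+1|<\nu_0$.
\end{lemma}

\begin{proof}
After Fourier transformation in $-t$ and expansion in eigenfunctions on $Y$,
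$L_\alpha$ is multiplication by $(\tau-i\alpha)^2+\nu^2$. Both the modulus and
the real part of this number are comparable to $1+\tau^2+\nu^2$, which proves
the first claim.

For the second, let $u\in\Hb^{\infty,l}$ with $Pu=0$. It suffices to show that
$u\in\Hb^{\infty,l+\kappa}$ when $0<\kappa\leq\delta$ and
$\alpha+\kappa<\nu_0$. Put $v=T_lu$. By \eqref{eq:transfer-Pu} at the weight
$l+\kappa$, we have $L_{\alpha+\kappa}(e^{\kappa t}v)\in H^\infty(\cZ)$, so
this equals $L_{\alpha+\kappa}w$ for some $w\in H^\infty(\cZ)$. Then
$L_\alpha(v-e^{-\kappa t}w)=0$. Each eigencomponent of $v-e^{-\kappa t}w$ is
therefore a combination of $e^{(\alpha\pm\nu)t}$ which lies in
$L^2(\RR)+e^{-\kappa t}L^2(\RR)$. It vanishes, since $\alpha+\nu>0$ and
$\alpha-\nu<-\kappa$. Hence $T_{l+\kappa}u=w\in H^\infty(\cZ)$.
\end{proof}

Finally, complex conjugation replaces $P$ by an operator satisfying the same
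hypotheses, $z$ by $\bar z$, and $\tilde r$ by its pullback under the antipodal
map of the fibers. That map reverses both $\tauh$ and $\sH$, so it exchanges
the two kinds of admissibility. {\em It therefore suffices to prove
Propositions~\ref{prop:symbolic} and \ref{prop:uniform} below for the sign
$+$.}

\section{Symbolic estimate}\label{sec:symbolic}

This section places no restriction on $l$ or on the nullspace of $P$. We need
the estimate only for $u\in\dCI(X)$, so all pairings below converge.

\begin{prop}\label{prop:symbolic}
Let $(\tilde r,l)$ be $\pm$-admissible and $N\in\RR$. There is $C$ such that,
for $|z|\leq1$, $\pm\im z\geq0$ and $u\in\dCI(X)$,
\begin{equation}\label{eq:symbolic}
\|u\|_{\tilde r,l}\leq C\big(\|(P-z)u\|_{\tilde r-1,l+2}+\|u\|_{-N,l}\big).
\end{equation}
\end{prop}

\begin{proof}
Take the sign $+$, and let $f=(P-z)u$. With $K>0$ to be chosen, let
$A=\Op(a)$, where
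$$
a=(x\rho)^{-\alpha}\rho^{m}e^{K\tauh}=x^{-l-1}\rho^{\tilde r-1/2}e^{K\tauh}
\in S^{\tilde r-1/2,l+1}.
$$
Since $P$ is symmetric and $\im z\geq0$,
\begin{equation}\label{eq:pairing}
\begin{aligned}
\langle -i[P,A^*A]u,u\rangle&=-2\im\langle Af,Au\rangle-2(\im z)\|Au\|_{L^2}^2\\
&\leq C\|f\|_{\tilde r-1,l+2}\|u\|_{\tilde r,l}.
\end{aligned}
\end{equation}

We compute the symbol of the commutator. Near $Y$, \eqref{eq:flow} gives
$$
-\sH\log a=\big(m\tauh+K(1-\tauh^2)\big)+(-\sH m)\log\rho.
$$
At $x=0$, by \eqref{eq:admissible} and compactness, the first parenthesis is
positive once $K$ is large, and the second is non-negative. Extend their values
at $x=0$ to smooth functions $q_0>0$ and $q_1\geq0$ on $\Sb^*X$. The principal
symbol $p$ of $P$ satisfies $p-p_0\in S^{2,-2-\delta}$, and $\delta\leq1$. So
on all of $X$, and for every $\ep>0$,
$$
-H_p(a^2)=4x^2\rho a^2(q_0+q_1\log\rho)=b_0^2+b_1^2\quad\text{modulo }
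S^{2\tilde r+\ep,2l-\delta}+S^{-\infty,2l},
$$
where
$$
b_0=x^{-l}\rho^{\tilde r}e^{K\tauh}(2q_0)^{1/2},\qquad
b_1=x^{-l}\rho^{\tilde r}e^{K\tauh}(2q_0+4q_1\log\rho)^{1/2}.
$$
Both radicands are bounded below by a positive constant. Hence $b_0$ is
elliptic in $S^{\tilde r,l}$, and $b_1\in S^{\tilde r+\ep,l}$ for every
$\ep>0$. With $B_j=\Op(b_j)$ we obtain
$$
-i[P,A^*A]=B_0^*B_0+B_1^*B_1+E+E',
$$
where $E\in\Psib^{2\tilde r+\delta/2,2l-\delta}$ and
$E'\in\Psib^{2\tilde r-1/2,2l}$. None of these operators depends on $z$. Insert
this in \eqref{eq:pairing}, drop $\|B_1u\|_{L^2}^2$, and use the ellipticity of
$B_0$. The result is
\begin{equation}\label{eq:two-errors}
\|u\|_{\tilde r,l}\leq C\big(\|f\|_{\tilde r-1,l+2}
+\|u\|_{\tilde r+\delta/4,l-\delta/2}+\|u\|_{\tilde r-1/4,l}\big).
\end{equation}

The middle term has more derivatives than the left hand side, but less decay.
The ellipticity of $P\in\Psib^{2,-2}$ and the equation $Pu=f+zu$ allow us to
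trade one for the other:
\begin{equation}\label{eq:trade}
\|u\|_{\tilde r+1,l-2}\leq C\big(\|f\|_{\tilde r-1,l}+\|u\|_{\tilde r-1,l}\big).
\end{equation}
By \eqref{eq:interpolation} with $(k,k')=(1,-2)$ and $\theta=\delta/4$, the
middle term is therefore at most
$$
\eta\|u\|_{\tilde r,l}+C_\eta\big(\|f\|_{\tilde r-1,l+2}
+\|u\|_{\tilde r-1/4,l}\big).
$$
Taking $\eta$ small removes it from \eqref{eq:two-errors}. A second use of
\eqref{eq:interpolation} gives
$\|u\|_{\tilde r-1/4,l}\leq\eta\|u\|_{\tilde r,l}+C_\eta\|u\|_{-N,l}$, and
\eqref{eq:symbolic} follows.
\end{proof}

\section{The conic model and proof of the main theorem}\label{sec:normal}

\subsection{Proof of the main theorem from a uniform estimate}

The heart of the matter is that the error term in \eqref{eq:symbolic} can be
omitted when $z$ is small.

\begin{prop}\label{prop:uniform}
Under the hypotheses of Theorem~\ref{thm:main} there are $z_0,C>0$ such that,
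for $|z|\leq z_0$, $\pm\im z\geq0$ and $u\in\dCI(X)$,
\begin{equation}\label{eq:uniform}
\|u\|_{\tilde r,l}\leq C\|(P-z)u\|_{\tilde r-1,l+2}.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main} given Proposition~\ref{prop:uniform}]
The statement on the nullspace is part of Lemma~\ref{lemma:zero}. Consider
$P_{\sigma,z}=P+\sigma Q-z$, with $\sigma$ and $z$ small and $\pm\im z\geq0$.
As $Q:\Hb^{\tilde r,l}\to\Hb^{\tilde r-1,l+2}$ is bounded, the term $\sigma Q$
does not change the domain, and it can be absorbed in \eqref{eq:uniform}. By
Lemma~\ref{lemma:density}, the estimate
$\|u\|_{\tilde r,l}\leq C\|P_{\sigma,z}u\|_{\tilde r-1,l+2}$ then holds on the
whole domain.

Passing from $(\tilde r,l)$ to $(1-\tilde r,-l-2)$ changes the signs of
$\alpha$ and $m$. The new pair is thus $\mp$-admissible, and its weight is in
the allowed range. The same argument, applied to
$P_{\sigma,z}^*=P+\bar\sigma Q^*-\bar z$, gives
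$$
\|w\|_{1-\tilde r,-l-2}\leq C\|P_{\sigma,z}^*w\|_{-\tilde r,-l},\qquad
w\in\dCI(X).
$$
For $f\in\Hb^{\tilde r-1,l+2}$, the functional
$P_{\sigma,z}^*w\mapsto\langle w,f\rangle$ is therefore well defined and
bounded in the norm of $\Hb^{-\tilde r,-l}$. By the Hahn--Banach theorem it is
represented by some $u\in\Hb^{\tilde r,l}$, and $P_{\sigma,z}u=f$. So
$P_{\sigma,z}$ has a uniformly bounded inverse $R_{\sigma,z}$. Taking
$z=\sigma^2$ proves the invertibility and the bound.

It remains to identify the inverse. If $f=P_{\sigma,z}u$ with $u\in\dCI(X)$,
then
$$
R_{\sigma',z'}f-R_{\sigma,z}f=R_{\sigma',z'}(P_{\sigma,z}-P_{\sigma',z'})u\to0
$$
in $\Hb^{\tilde r,l}$ as $(\sigma',z')\to(\sigma,z)$. Such $f$ are dense by
Lemma~\ref{lemma:density} and surjectivity, so $R_{\sigma,z}$ is strongly
continuous. For $z\notin[0,\infty)$, $P_{\sigma,z}$ is elliptic in the
scattering calculus, including at $Y$. Hence it is Fredholm from the metric
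Sobolev space $H^2$ to $L^2$, and a tempered distribution $u$ with
$P_{\sigma,z}u\in\dCI(X)$ lies in $\dCI(X)$; see \cite{Melrose:Spec} or
\cite[Section~5.3]{Vasy:Minicourse}. By what we have proved, this Fredholm map
is injective and its range contains $\dCI(X)$. It is thus invertible, and its
inverse agrees with $R_{\sigma,z}$ on $\dCI(X)$. By strong continuity, for
small $\sigma\geq0$ both $(P(\sigma)\mp i\ep)^{-1}$ and
$P(\sigma\pm i\ep)^{-1}$ tend to $R_{\sigma,\sigma^2}$ as $\ep\downarrow0$.
\end{proof}

\subsection{Reduction of Proposition~\ref{prop:uniform} to uniqueness on the cone}

By a {\em source cutoff} we mean a classical pseudodifferential operator $\Pi$
of order $0$ on $\cZ$ which commutes with translations in $t$, has kernel
supported in $|t-t'|\leq1$, and is microlocally the identity near
$\{\tauh=1\}$. Quantizing a cutoff function of $\tauh$ in product charts gives
source cutoffs with wave front set in any prescribed neighborhood of
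$\{\tauh=1\}$. All that we need to know about the cone at non-zero energy is
the following.

\begin{prop}\label{prop:cone}
Let $|\alpha|<\nu_0$, $|\omega|=1$, $0\leq\arg\omega\leq\frac\pi2$ and
$s\in\RR$. Suppose that $v\in H^s(\cZ)$ solves
$(L_\alpha-\omega^2e^{2t})v=0$, and that $\Pi v\in H^{s_+}(\cZ)$ for some
source cutoff $\Pi$ and some $s_+>\frac12-\alpha$. Then $v=0$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:uniform} given Proposition~\ref{prop:cone}]
Take the sign $+$, and write $L=L_\alpha$, $T=T_l$. Fix constants
$s<\min\tilde r$ and $s_+>\frac12-\alpha$, the latter such that $\tilde r>s_+$
on $\{x=0,\ \tauh=1\}$. Choose the support of $\psi$ and the wave front set of
a source cutoff $\Pi$ so small that $\tilde r>s_+$ on the wave front set of
$\Pi\psi$, and that $\Pi\psi$ maps into distributions supported in the collar.
Then $x^{n/2}\Pi T\in\Psib^{\tilde r-s_+,l}$, so
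\begin{equation}\label{eq:source}
\Pi T:\Hb^{\tilde r,l}\to H^{s_+}(\cZ)\ \text{ is bounded.}
\end{equation}

If the proposition fails, there are $u_j\in\dCI(X)$ and $z_j\to0$ with
$\im z_j\geq0$ and
$$
\|u_j\|_{\tilde r,l}=1,\qquad \|(P-z_j)u_j\|_{\tilde r-1,l+2}\to0.
$$
Since $u_j\in\dCI(X)$, we can move $z_j$ slightly so that $z_j\neq0$. We show
that $\|u_j\|_{s-3,l}\to0$ along a subsequence, which contradicts
Proposition~\ref{prop:symbolic}.

{\em The weak limit on $X$ vanishes.} Any weak limit point of $u_j$ in
$\Hb^{\tilde r,l}$ is annihilated by $P$. It lies in $\Hb^{\infty,l}$ by
ellipticity, so it is zero by hypothesis. Thus $u_j\rightharpoonup0$, and by
compactness
\begin{equation}\label{eq:interior}
\|u_j\|_{s,l-\delta}\to0.
\end{equation}

{\em The weak limit on the cone vanishes.} Define $t_j$ by $|z_j|e^{2t_j}=1$,
and put
$$
v_j(t,y)=(Tu_j)(t+t_j,y),\qquad \hat z_j=z_j/|z_j|.
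$$
Then $v_j$ is bounded in $H^s(\cZ)$, and $\Pi v_j$ is bounded in $H^{s_+}(\cZ)$
by \eqref{eq:source}. By \eqref{eq:transfer-Pu} and \eqref{eq:interior},
\begin{equation}\label{eq:rescaled}
F_j:=(L-\hat z_je^{2t})v_j\to0\quad\text{in }H^{s-2}(\cZ).
\end{equation}
Pass to a subsequence such that $v_j\rightharpoonup v$ in $H^s(\cZ)$ and
$\hat z_j\to\omega^2$, with $0\leq\arg\omega\leq\frac\pi2$. The limit $v$
satisfies the hypotheses of Proposition~\ref{prop:cone}, so $v=0$.

{\em Nothing escapes to the ends of the cylinder.} Let $\chi(t)$ be smooth,
equal to $1$ for $t\leq0$ and to $0$ for $t\geq1$. We rewrite
\eqref{eq:rescaled} on the two halves of $\cZ$ as
\begin{align*}
L(\chi v_j)&=\chi F_j+[L,\chi]v_j+\hat z_je^{2t}\chi v_j,\\
\hat z_j(1-\chi)v_j&=-e^{-2t}(1-\chi)F_j+e^{-2t}(1-\chi)Lv_j.
\end{align*}
The operators $[L,\chi]$, $e^{2t}\chi$ and $e^{-2t}(1-\chi)L$ have order at
most $2$, and their coefficients are $O(e^{-2|t|})$ with all derivatives. They
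are therefore compact from $H^s(\cZ)$ to $H^{s-3}(\cZ)$. As
$v_j\rightharpoonup0$, both right hand sides tend to $0$ in the norm of
$H^{s-3}(\cZ)$. Since $L$ is invertible by Lemma~\ref{lemma:zero}, and
$|\hat z_j|=1$, it follows that
$$
\|Tu_j\|_{H^{s-3}}=\|v_j\|_{H^{s-3}}\to0.
$$
Now \eqref{eq:transfer-u} and \eqref{eq:interior} give $\|u_j\|_{s-3,l}\to0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cone}}

Let $\Phi$ be an eigenfunction on $Y$, with
$(\Delta_h+\nu_0^2)\Phi=\nu^2\Phi$. It suffices to show that
$v_\Phi=\int_Yv\,\bar\Phi\,dh$ vanishes. In the variable $r=e^t$, the equation
for $r^{-\alpha}v_\Phi$ is Bessel's, so
$$
v_\Phi(r)=r^\alpha\big(c_1J_\nu(\omega r)+c_2Y_\nu(\omega r)\big).
$$
Fix a non-zero $\varphi\in\CI_c((1,2))$ with $\varphi\geq0$. For $R>0$ we test
$v$ against the incoming wave packet
$w_R=\varphi(r/R)e^{-ir\re\omega}\Phi(y)$, that is, we consider
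$$
I(R)=\langle v,w_R\rangle_{L^2(\cZ)}
=\int_0^\infty v_\Phi(r)e^{ir\re\omega}\varphi(r/R)\,\frac{dr}{r}.
$$

We first bound $I(R)$ from above. Up to a translation in $t$, $w_R$ is
$\varphi(r)e^{-i\lambda r}\Phi(y)$, with $\lambda=R\re\omega\geq0$. These
functions have fixed compact support and fixed $L^2$ norm, and they are bounded
in $\CI$ for $\lambda\leq1$. The phase has differential
$-\lambda\,dr=\lambda r\frac{dx}{x}$, which lies in the source. For
$\lambda\geq1$ and any $\ep>0$, integration by parts shows that their Fourier
transforms in product charts are $O((\lambda+\rho)^{-\infty})$ outside
$\{\lambda/2\leq\tau\leq3\lambda,\ |\mu|\leq\ep\lambda\}$. Consequently, for
every $N$,
$$
\|w_R\|_{H^{-s_+}}\leq C\langle\lambda\rangle^{-s_+},\qquad
\|(\Id-\Pi)^*w_R\|_{H^{-s}}\leq C_N\langle\lambda\rangle^{-N}.
$$
Writing $I(R)=\langle\Pi v,w_R\rangle+\langle v,(\Id-\Pi)^*w_R\rangle$, we get
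\begin{equation}\label{eq:packet}
|I(R)|\leq C\langle R\re\omega\rangle^{-s_+},\qquad 0<R<\infty.
\end{equation}

We compare this with the classical asymptotics \cite[9.1.7, 9.1.9, 9.2.1]{AS}.
For $\nu>0$ and $0\leq\arg\zeta\leq\frac\pi2$, they state that
\begin{gather*}
J_\nu(\zeta)=O(|\zeta|^\nu),\qquad
Y_\nu(\zeta)\sim-\pi^{-1}\Gamma(\nu)(\zeta/2)^{-\nu},\qquad\zeta\to0,\\
J_\nu(\zeta)=\Big(\frac{2}{\pi\zeta}\Big)^{1/2}
\Big(\cos\big(\zeta-\tfrac{\nu\pi}{2}-\tfrac\pi4\big)
+O\big(|\zeta|^{-1}e^{\im\zeta}\big)\Big),\qquad|\zeta|\to\infty.
\end{gather*}

As $R\to0$, the first line gives $I(R)=R^{\alpha-\nu}(c_2\gamma_0+o(1))$ with
$\gamma_0\neq0$. Since $\alpha<\nu$, while $I(R)$ stays bounded by
\eqref{eq:packet}, we have $c_2=0$.

As $r\to\infty$, the second line gives, with constants $\gamma_\pm\neq0$,
$$
e^{ir\re\omega}J_\nu(\omega r)=r^{-1/2}e^{r\im\omega}
\big(\gamma_-+\gamma_+e^{2i\omega r}+o(1)\big).
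$$
The term $e^{2i\omega r}$ tends to $0$ if $\im\omega>0$. If $\omega=1$, its
contribution to $I(R)$ is $o(R^{\alpha-1/2})$ by the Riemann--Lebesgue lemma.
In both cases, as $R\to\infty$,
$$
I(R)=c_1\big(\gamma_-+o(1)\big)\int_0^\infty r^{\alpha-1/2}e^{r\im\omega}
\varphi(r/R)\,\frac{dr}{r}.
$$
The integral is at least a positive multiple of
$R^{\alpha-1/2}e^{R\im\omega}$. So \eqref{eq:packet} yields, for large $R$,
$$
|c_1|\leq CR^{1/2-\alpha}e^{-R\im\omega}\langle R\re\omega\rangle^{-s_+}.
$$
The right hand side tends to $0$: exponentially if $\im\omega>0$, and because
$s_+>\frac12-\alpha$ if $\omega=1$. Hence $c_1=0$, and $v_\Phi=0$. This proves
Proposition~\ref{prop:cone}, and with it Proposition~\ref{prop:uniform} and
Theorem~\ref{thm:main}.\qed

\end{document}
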